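\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Spc}{\mathcal{S}\mathrm{pc}}
\newcommand{\cCAlg}{\mathrm{cCAlg}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\wh}{\mathrm{wh}}
\newcommand{\Val}{\mathrm{Val}}

\title{$\mathbb{E}_\infty$-coalgebras and infinite fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
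We determine the fundamental groups for which singular chains give an algebraic model of $p$-adic homotopy theory.
Over a separably closed field of characteristic $p$, chains send $p$-complete spaces with finite dimensional homology and pro-$p$ fundamental group $G$ to finite dimensional solvable $\E_\infty$-coalgebras with fundamental group $G$.
For finite $G$ this functor is an equivalence.
We prove that for every infinite $G$ it is neither injective nor surjective on equivalence classes: one coalgebra comes from continuum many spaces, and another comes from none.
We also construct a finite $2$-complex which has the spherical cochains of a surface of genus two, but a different $p$-adic homotopy type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theorems of Quillen \cite{Qui} and Sullivan \cite{Sul} turn rational homotopy theory into algebra, at the price of hypotheses on the spaces considered.
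Mandell found the $p$-adic counterpart: a nilpotent $p$-complete space of finite type can be recovered from its $\E_\infty$-algebra of $\overline{\F}_p$-cochains \cite{Man01}.
He later showed that integral cochains determine nilpotent spaces of finite type \cite{Man06}, and Yuan modelled simply connected finite complexes by spherical cochains with a trivialized Frobenius \cite{Yua}.

Each of the last three results limits both the size of the homology and the fundamental group.
The first limitation is inessential.
Bachmann and Burklund \cite{BB} removed it in the $p$-adic setting by passing from cochains to chains.
They prove that chains are fully faithful on all nilpotent $p$-complete spaces, and that every simply connected solvable coalgebra comes from a space.
Nikolaus \cite{Nik} has since constructed the Frobenius action on spherical coalgebras without finiteness assumptions.

This paper concerns the second limitation.
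A pro-$p$ group is a limit of nilpotent groups, and chains remember the pro-$p$ fundamental group together with its actions.
One might therefore hope that chains classify all $p$-complete spaces.
We show that both uniqueness and existence of a space with given chains fail for \emph{every} infinite pro-$p$ fundamental group.

Let $k$ be a separably closed field of characteristic $p$.
As in \cite{BB}, a space is called \emph{$p$-complete} if it is local for $\F_p$-homology in the sense of Bousfield \cite{Bou75}.
Two spaces thus have the same $p$-adic homotopy type exactly when a zigzag of $\F_p$-homology equivalences joins them.
A finite dimensional coalgebra $E \in \cCAlg_k$ is \emph{solvable} if each $\pi_i E$ is spanned by vectors fixed by the coalgebra Frobenius of \cite{BB}.
Equivalently, the homotopy groups of the dual algebra are spanned by vectors fixed by $P^0$.

\begin{definition}
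Let $G$ be a finitely presented pro-$p$ group.
We write $\Spc_p(G)$ for the category of connected $p$-complete spaces $X$ such that $H_*(X;\F_p)$ has finite total dimension and the pro-$p$ completion of $\pi_1 X$ is isomorphic to $G$.
We write $\cCAlg_k(G)$ for the category of finite dimensional solvable coalgebras $E$ with $\pi_0 E \cong k$ and $\pi_1 \Map_{\cCAlg_k}(k,E) \cong G$.
\end{definition}

Finite presentation is forced by the finiteness of $H_1$ and $H_2$, so no group has been left out.

\begin{theorem}[Dichotomy theorem, see Theorem \ref{thm:main}] \label{thm:intro}
Consider the chains functor
\[ k[-] \colon \Spc_p(G) \to \cCAlg_k(G). \]
\begin{enumerate}
\item If $G$ is finite, it is an equivalence.
\item If $G$ is infinite, there are $2^{\aleph_0}$ pairwise inequivalent spaces in $\Spc_p(G)$ whose chain coalgebras are all equivalent.
\item If $G$ is infinite, some object of $\cCAlg_k(G)$ is not the chain coalgebra of any space.
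\end{enumerate}
\end{theorem}

Part (1) follows quickly from results of Mandell and Lurie; the new statements are (2) and (3).
The coalgebras in (2) can be very small.
For $G = \Z_p$, the chains on $S^1 \vee S^2 \vee S^3 \vee S^5$ are shared by continuum many $p$-complete spaces.

The spaces in (2) are built from infinitely many cells.
Our second theorem shows that uniqueness also fails for finite complexes, and that no connective ring of coefficients restores it.

\begin{theorem}[Surface theorem, see Theorem \ref{thm:surface}] \label{thm:intro-surface}
Let $\Sigma$ be the closed orientable surface of genus two.
For every prime $p$ there is a complex $X$ with one vertex, four edges and one $2$-cell such that
\begin{enumerate}
\item $R^X \simeq R^\Sigma$ as $\E_\infty$-$R$-algebras for every connective $\E_\infty$-ring $R$, including $\Z$ and the sphere spectrum, and
\item no zigzag of $\F_p$-homology equivalences joins $X$ to $\Sigma$.
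\end{enumerate}
\end{theorem}

The closest earlier work concerns the homology of completions.
Bousfield \cite{Bou92} proved that the Bousfield--Kan $p$-completion of $S^1 \vee S^n$ has more homology than $S^1 \vee S^n$.
Ivanov and Mikhailov \cite{IM18} proved that a nonabelian free pro-$p$ group has uncountable discrete $H_2$; see also \cite{FKRS}.
We take from these papers the idea of comparing the algebraic tensor square of a completed module with the completed tensor square.
Their examples show that chains are not full.
They do not provide two spaces with the same chains, or a coalgebra with no space.

There are also known invariants of homology equivalence which go beyond nilpotent quotients.
Those of Cha and Orr \cite{CO} use the Vogel--Levine localization, which is adapted to homology equivalences between finite complexes.
The examples of \cite{IM19} are separated by the fundamental group of the Bousfield--Kan completion.
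Here we have to exclude zigzags through arbitrary spaces, between spaces whose $p$-completions in the sense of Bousfield--Kan agree.
Finally, Goerss \cite{Goe} showed that simplicial cocommutative coalgebras over an algebraically closed field do capture all $p$-adic homotopy types.
Our results show that information is lost in passing from these to $\E_\infty$-coalgebras.

\begin{remark}
Theorem \ref{thm:intro} treats all spaces with a given fundamental group together.
We do not determine which individual spaces are recovered from their chains.
In particular we do not classify the finite complexes which are $p$-good in the sense of \cite{BK}.
Nor do we determine the groups $G$ for which (2) has an analogue among finite complexes.
\end{remark}

Write $\Lambda = \F_p[[G]]$.
A cycle in a space is a finite sum of simplices.
Evaluating a product of two $\Lambda$-valued cohomology classes on it therefore gives an element of the algebraic coinvariants $T = (\Lambda \otimes \Lambda)_G$.
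The chain coalgebra records only the image of this element in the completed coinvariants, which form a copy of $\Lambda$.
The proof of Theorem \ref{thm:intro} exploits the difference in three steps:
\begin{enumerate}
\item We show that in a finite quotient $Q$ of $G$, relations of bounded length in $T$ come in polynomially many types, while $\F_p[Q]$ has exponentially many elements. This uses nothing about $G$ beyond its being infinite.
\item We attach a cell along a map which vanishes after completion but whose cup products give a prescribed element of $T$. By step (1), this produces continuum many spaces.
\item We build a family of coalgebras over a wedge of $2$-spheres. Any realization of it would give an element of $T$ commuting with two prescribed elements of $\Lambda$, and step (1) rules this out.
\end{enumerate}

\subsection*{Outline}
In \S\ref{sec:pro} we translate from coalgebras to $p$-profinite spaces.
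The counting arguments are in \S\ref{sec:tensors}, and \S\ref{sec:cells} collects the cell attachments we need.
We construct coalgebras with many realizations in \S\ref{sec:many} and coalgebras with none in \S\ref{sec:none}.
The surface theorem is proved in \S\ref{sec:surface}, and the dichotomy theorem is assembled in \S\ref{sec:main}.

\subsection*{Notation and Conventions}
\begin{enumerate}
\item Categories are $\infty$-categories. Homology, cohomology, cochains and tensor products are over $\F_p$ unless we say otherwise. A \emph{homology equivalence} is an $\F_p$-homology equivalence.
\item $G$ is a pro-$p$ group with topological generators $x_1, \dots, x_d$, and $\Lambda = \F_p[[G]]$. We let $G$ act on $\Lambda$ by left multiplication.
\item We write $\lambda \mapsto \bar\lambda$ for the anti-involution of a (completed) group ring extending $g \mapsto g^{-1}$, and $\epsilon$ for the augmentation.
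\item $T = (\Lambda \otimes \Lambda)_G$ denotes the coinvariants of the diagonal action. Neither the tensor product nor the coinvariants are completed. Right multiplication makes $T$ a right $\Lambda \otimes \Lambda$-module, and $\epsilon \otimes \epsilon$ induces $\epsilon \colon T \to \F_p$.
\item The commutator of group elements is $[g,h] = ghg^{-1}h^{-1}$. Brackets of higher homotopy classes are Whitehead products.
\end{enumerate}

\section{$p$-profinite spaces} \label{sec:pro}

A space is \emph{$p$-finite} if it has finitely many components and finitely many nonzero homotopy groups, all of them finite $p$-groups.
A \emph{$p$-profinite space} is a pro-object $Y = \{Y_\alpha\}$ in $p$-finite spaces.
Its cochains are $C^*(Y) = \operatorname{colim} C^*(Y_\alpha)$, and its \emph{materialization} is the $p$-complete space $|Y| = \lim Y_\alpha$.
We recall the following facts from \cite[\S1.1 and \S3]{Lur}; the third builds on \cite{Man01}.

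\begin{enumerate}
\item[(P1)] The category of $p$-profinite spaces has limits and colimits, and $C^*$ takes colimits to limits. Materialization has a left adjoint $X \mapsto \widehat X$, and $H^*(\widehat X) = H^*(X)$. A map of $p$-profinite spaces is an equivalence if and only if it induces an isomorphism on cohomology.
\item[(P2)] For pointed $Y$ we have $\pi_n|Y| = \lim \pi_n Y_\alpha$. For connected $X$, the group $\pi_1|\widehat X|$ is the pro-$p$ completion of $\pi_1 X$.
\item[(P3)] The functor $Y \mapsto C^*(Y) \otimes k$ is an anti-equivalence onto the $\E_\infty$-$k$-algebras whose homotopy groups are spanned by $P^0$-fixed vectors.
\item[(P4)] If $Y$ is simply connected and each $H^n(Y)$ is finite, then $H^*(Y) \to H^*(|Y|)$ is an isomorphism.
\item[(P5)] (Eilenberg--Moore.) Let $S$ be a connected space such that $\pi_1 S$ is a finite $p$-group and each $H^n(S)$ is finite. For a local system $\mathcal L$ of coconnective $\F_p$-modules on $S$ and $s \in S$, the map $C^*(S;\mathcal L) \otimes_{C^*(S)} \F_p \to \mathcal L_s$ is an equivalence. In particular $C^*$ takes pullbacks of $p$-profinite spaces to relative tensor products.
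\end{enumerate}

Dualizing (P3) identifies finite dimensional solvable coalgebras with $p$-profinite spaces of finite total cohomology.
If $E$ corresponds to $Y$, then $\Map_{\cCAlg_k}(k,E) = |Y|$.
If $X$ has finite total homology, then $k[X]$ corresponds to $\widehat X$.
From now on we work on the profinite side.

\begin{definition}
A \emph{realization} of a $p$-profinite space $Y$ is a space $X$ with an equivalence $\widehat X \simeq Y$.
\end{definition}

Let $X$ be a connected pointed space with a homomorphism $\pi_1 X \to G$.
Then $\Lambda$ is a local system on $X$, and
\[ C^*(X;\Lambda) = \lim_N C^*(X;\F_p[G/N]), \]
where $N$ runs over the open normal subgroups.
We use the same formula to define $C^*(Y;\Lambda)$ for a $p$-profinite space $Y$, so that there is a natural map $H^*(Y;\Lambda) \to H^*(|Y|;\Lambda)$.
Each $\F_p[G/N]$ is a finite extension of trivial modules.
Hence a map inducing an isomorphism on $H^*(-)$ also induces one on $H^*(-;\Lambda)$.

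The groups $H^*(X;\Lambda)$ are right $\Lambda$-modules.
For a space $X$, the cup product followed by $\Lambda \otimes \Lambda \to T$ gives a pairing
\begin{equation} \label{eq:cup}
H^i(X;\Lambda) \times H^j(X;\Lambda) \to H^{i+j}(X;T) = \operatorname{Hom}(H_{i+j}(X), T).
\end{equation}
Its target has constant coefficients, and it satisfies $u\lambda \cup v\lambda' = (u \cup v)(\lambda \otimes \lambda')$.

\section{Tensors} \label{sec:tensors}

In this section $G$ is infinite.
We give $\Lambda^n$ its additive Haar measure.
Our starting point is a description of the ways in which a tensor can vanish.
It is an elementary form of Herzog's criterion \cite{Her}.

\begin{definition}
Let $H$ be a group and $M$ an $\F_p[H]$-module.
A \emph{certificate} of size $s$ and length $L$ is a tuple $c = (g_1, \dots, g_L; S)$, where $g_j \in H$ and $S \subseteq \F_p^{s+2L}$ is a subspace.
It defines two linear subspaces of $M^s$:
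\begin{align*}
A_c &= \{ \alpha : (\alpha, \xi, g_1\xi_1, \dots, g_L\xi_L) \in S \otimes M \text{ for some } \xi \in M^L \}, \\
B_c &= \{ \beta : (\beta, \eta, -g_1\eta_1, \dots, -g_L\eta_L) \in S^\perp \otimes M \text{ for some } \eta \in M^L \}.
\end{align*}
\end{definition}

\begin{lemma} \label{lem:mix}
Let $\alpha, \beta \in M^s$.
\begin{enumerate}
\item There is an identity
\begin{equation} \label{eq:vanish}
\sum_{i=1}^s \alpha_i \otimes \beta_i = \sum_{j=1}^L (g_j\xi_j \otimes g_j\eta_j - \xi_j \otimes \eta_j)
\end{equation}
in $M \otimes M$ if and only if $(\alpha,\beta) \in A_c \times B_c$ for a certificate $c$ of length $L$.
\item Suppose that $H = Q$ is finite and $M = \F_p[Q]$. Then $\sum_i \bar\alpha_i\beta_i = 0$ for \emph{all} $\alpha \in A_c$ and $\beta \in B_c$. In particular $A_c$ and $B_c$ are orthogonal for the standard nondegenerate bilinear form on $M^s$.
\end{enumerate}
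\end{lemma}

\begin{proof}
An identity $\sum_{l=1}^m u_l \otimes v_l = 0$ holds if and only if $u \in S \otimes M$ and $v \in S^\perp \otimes M$ for some $S \subseteq \F_p^m$.
This condition is clearly sufficient.
For necessity, take $S = \{ (\lambda(u_l))_l : \lambda \in M^\vee \}$.
Moving all terms of \eqref{eq:vanish} to the left gives (1).

For (2), note that $\alpha \otimes \beta \mapsto \bar\alpha\beta$ kills the right side of \eqref{eq:vanish}.
The standard form is the coefficient of $1 \in Q$ in $\bar\alpha\beta$.
\end{proof}

A tensor vanishes in $T$ exactly when it satisfies \eqref{eq:vanish} in $\Lambda \otimes \Lambda$ for some $L$.
Such an identity reduces to one of the same length over each finite quotient $Q$ of $G$.
For fixed $s$ and $L$, there are only $O(|Q|^L)$ certificates for $Q$.
We draw two consequences.

For $\omega = (\alpha_1, \dots, \alpha_4, \beta_1, \dots, \beta_4) \in \Lambda^8$ put
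\begin{equation} \label{eq:tau}
\tau(\omega) = \sum_{i=1}^4 \alpha_i \otimes \beta_i - 1 \otimes w \in T, \qquad w = \sum_{i=1}^4 \bar\alpha_i\beta_i.
\end{equation}
A continuous endomorphism $\chi$ of $G$ acts on $\Lambda$ and on $T$.
For $\tau \in T$ let
\[ O(\tau) = \{ \chi(\tau)(u \otimes v) : \chi \in \operatorname{End}(G),\ u, v \in \Lambda \} \subseteq T. \]

\begin{proposition} \label{prop:generic}
There is a subset $C \subseteq \Lambda^8$ of cardinality $2^{\aleph_0}$ such that $\tau(\omega) \notin O(\tau(\omega'))$ for all distinct $\omega, \omega' \in C$.
\end{proposition}

\begin{proof}
By \eqref{eq:tau}, the difference $\tau(\omega) - \chi(\tau(\omega'))(u \otimes v)$ is represented by a sum of ten elementary tensors.
The first four are the $\alpha_i \otimes \beta_i$.
Let $R_L \subseteq \Lambda^8 \times \Lambda^8$ be the set of $(\omega,\omega')$ for which this sum satisfies an identity \eqref{eq:vanish} of length $L$, for some $\chi$, $u$ and $v$.
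The auxiliary variables range over compact spaces, and $\Lambda \otimes \Lambda$ injects into the completed tensor product.
So $R_L$ is closed.

Fix $\omega'$ and a finite quotient $Q$ of $G$, and put $M = \F_p[Q]$.
We bound the image in $M^8$ of the set of $\omega$ with $(\omega,\omega') \in R_L$.
The entries of the last six tensors in $M$ are determined by the composite $G \xrightarrow{\chi} G \to Q$ and the images of $u$, $v$ and $w$.
There are at most $|Q|^d p^{3|Q|}$ choices for these data, and $O(|Q|^L)$ choices for the certificate $c$.

Once these choices are made, $\alpha$ and $\beta$ lie in fixed cosets of
\[ \{ \alpha \in M^4 : (\alpha,0) \in A_c \} \quad\text{and}\quad \{ \beta \in M^4 : (\beta,0) \in B_c \}. \]
These subspaces are orthogonal by Lemma \ref{lem:mix}, so their dimensions add up to at most $4|Q|$.
The image therefore has $O(|Q|^{L+d}p^{7|Q|})$ elements, out of $p^{8|Q|}$.

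Letting $|Q| \to \infty$, we see that the set of such $\omega$ has measure zero.
By Fubini's theorem the closed set $R_L$ has measure zero, so it is nowhere dense.
Mycielski's theorem \cite[Theorem 19.1]{Kec} says that a meagre relation on a nonempty perfect Polish space admits a Cantor set of pairwise unrelated points.
Apply it to $\bigcup_L R_L$.
\end{proof}

\begin{proposition} \label{prop:commute}
For almost every $(f_1,f_2) \in \Lambda^2$, there is no $\tau \in T$ such that
\begin{equation} \label{eq:commute}
\epsilon(\tau) \neq 0 \quad\text{and}\quad \tau(\bar f_j \otimes 1) = \tau(1 \otimes f_j) \quad (j = 1,2).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\tau = \sum_{i=1}^s \alpha_i \otimes \beta_i$ satisfies \eqref{eq:commute}.
Then there are certificates $c_1, c_2$ of size $2s$ and of a common length $L$ with
\[ (\alpha\bar f_j, \alpha) \in A_{c_j}, \qquad (\beta, -\beta f_j) \in B_{c_j}. \]
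It suffices to show that, for fixed $s$ and $L$, the pairs $(f_1,f_2)$ which occur form a null set.

Reduce to $M = \F_p[Q]$ for a finite quotient $Q$.
There are $O(|Q|^{2L})$ possibilities for $c_1$, $c_2$ and the scalars $\epsilon(\beta_i)$.
Suppose that $(f,\alpha,\beta)$ and $(f',\alpha',\beta')$ share these data.
We apply Lemma \ref{lem:mix}(2) to the element of $A_{c_j}$ given by the first solution and the element of $B_{c_j}$ given by the second.
This yields
\[ f_j w = w f_j' \quad (j = 1,2), \qquad\text{where } w = \sum_i \bar\alpha_i\beta_i' \in M. \]
Since $\epsilon(w) = \epsilon(\tau) \neq 0$ and $M$ is local, $w$ is a unit.

The pairs which occur thus lie in $O(|Q|^{2L})$ orbits of $M^\times$ acting on $M^2$ by conjugation.
Each orbit has at most $p^{|Q|}$ elements.
The measure in question is $O(|Q|^{2L}p^{-|Q|})$, which tends to zero.
\end{proof}

\section{Cells} \label{sec:cells}

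We first realize the fundamental group.

\begin{lemma} \label{lem:base}
If $G$ is finitely presented, there is a connected CW complex $K$ of dimension at most $2$, with finite total homology, such that $\pi_1|\widehat K| \cong G$.
\end{lemma}

\begin{proof}
Write $G$ as the quotient of the free pro-$p$ group $F$ on $x_1, \dots, x_d$ by finitely many relators.
Every $g \in F$ has an expression
\[ g = x_1^{n_1} \cdots x_d^{n_d}\, g_0^p\, [x_1,g_1] \cdots [x_d,g_d] \]
with $n_i \in \Z$ and $g_i \in F$; see \cite[Proposition 1.19 and its proof]{DDMS}.
Take a wedge of circles $e_g$, one for each $g \in F$.
For each $g \notin \{x_1, \dots, x_d\}$ attach a $2$-cell imposing one such expression, and call the result $K_1$.

Modulo $p$ the boundary of this cell is $e_g - \sum n_ie_{x_i}$.
So the inclusion of the circles $e_{x_i}$ into $K_1$ is a homology equivalence, and $e_g \mapsto g$ exhibits $F$ as the pro-$p$ completion of $\pi_1K_1$.
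Obtain $K$ by attaching a disc along $e_r$ for each relator $r$.
\end{proof}

Now let $W$ be a connected pointed space with $\pi_1|\widehat W| = G$.
We may and do choose the generators $x_i$ to come from $\pi_1W$.
For $m \geq 2$ the group $\pi_m|\widehat W|$ is a profinite $\Z_p[[G]]$-module.
The next lemma adjoins homotopy classes by solving a system of equations, in the manner of Bousfield's localization of modules \cite{Bou75}.

\begin{lemma} \label{lem:adjoin}
Let $m \geq 2$ and let $P \subseteq \pi_m|\widehat W|$ be a submodule.
Suppose that every element of $P$ is congruent, modulo $pP + \sum_i (x_i-1)P$, to an element in the image of $\pi_mW$.
Then there is a homology equivalence $W \to W'$, inducing an isomorphism on $\pi_1$, such that $P$ lies in the image of $\pi_mW' \to \pi_m|\widehat{W'}| = \pi_m|\widehat W|$.
\end{lemma}

\begin{proof}
For each $q \in P$ choose $\ell_q \in \pi_mW$ and $q_0, \dots, q_d \in P$ with
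\[ q = \ell_q + pq_0 + \sum_{i=1}^d (x_i-1)q_i. \]
Wedge an $m$-sphere $s_q$ onto $W$ for each $q$.
Then attach, for each $q$, an $(m+1)$-cell along $s_q - \ell_q - ps_{q_0} - \sum_i (x_i-1)s_{q_i}$.
Call the result $W'$.

In the cellular chains of $(W',W)$ modulo $p$, this cell has boundary $s_q$.
So $W \to W'$ is a homology equivalence.
By construction $W \to |\widehat W|$ has an extension to $W'$ sending $s_q$ to $q$.
The target is $p$-complete, so the extension is unique and agrees with the canonical map.
\end{proof}

\begin{construction} \label{cons:wh}
Let $\iota \in \pi_a|\widehat W|$ and $\iota' \in \pi_b|\widehat W|$ with $a, b \geq 2$.
The Whitehead product is biadditive and $\pi_1$-equivariant at each $p$-finite stage of $\widehat W$.
Passing to the limit gives a continuous homomorphism
\[ \wh \colon \Z_p[[G \times G]] \to \pi_{a+b-1}|\widehat W|, \qquad \wh(\lambda \otimes \lambda') = [\lambda\iota, \lambda'\iota'], \]
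which is equivariant for the diagonal action of $G$.
\end{construction}

\begin{lemma} \label{lem:kernel}
The continuous linear map $\Z_p[[G \times G]] \to \Z_p[[G]]$ sending $\lambda \otimes \lambda'$ to $\bar\lambda\lambda'$ has kernel $\sum_i (x_i-1)\Z_p[[G \times G]]$, where $G$ acts diagonally.
\end{lemma}

\begin{proof}
The homeomorphism $(g,h) \mapsto (g,g^{-1}h)$ turns the diagonal action into the action on the first factor.
It turns the given map into $\epsilon \otimes 1$.
The augmentation ideal of $\Z_p[[G]]$ is $\sum_i (x_i-1)\Z_p[[G]]$, and the claim follows.
\end{proof}

\section{Coalgebras with many realizations} \label{sec:many}

In this section and the next, $K$ is a connected finite dimensional CW complex with finite total homology, and $G = \pi_1|\widehat K|$ is infinite.

\begin{theorem} \label{thm:many}
Let $\dim K < a < b$.
Then the completion of $K \vee S^a \vee S^b \vee S^{a+b}$ has $2^{\aleph_0}$ realizations, no two of which are joined by a zigzag of homology equivalences.
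\end{theorem}

Note that $a \geq 2$.
We begin with the invariant which separates the realizations.
Let
\[ Z = (K(\Lambda,a) \times K(\Lambda,b))_{hG}, \]
with all groups regarded as discrete.
Applying \eqref{eq:cup} to the two fundamental classes gives a class $c \in H^{a+b}(Z;T)$.

\begin{definition}
For a connected space $X$ let
\[ \Val(X) = \{ \langle \psi^*c, z \rangle : \psi \colon X \to Z,\ z \in H_{a+b}(X) \} \subseteq T. \]
\end{definition}

The space $Z$ is the limit of the $p$-finite spaces obtained by replacing $G$ with its finite quotients.
It is therefore $p$-complete, and homology equivalences preserve $\Val$.

\begin{construction} \label{cons:twin}
Let $W = K \vee S^a \vee S^b$, with spheres $\iota_a$ and $\iota_b$, and let $\wh$ be the map attached to them by Construction \ref{cons:wh}.
Apply Lemma \ref{lem:adjoin} to $\Z_p[[G]]\iota_a$, then to $\Z_p[[G]]\iota_b$, and then to the image of $\wh$.
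In the first two cases the hypothesis is satisfied using integer multiples of $\iota_a$ and $\iota_b$.
In the third, Lemma \ref{lem:kernel} shows that every element is congruent to some $[\iota_a,\lambda\iota_b]$, and these classes lift after the second application.
We obtain a homology equivalence $W \to W'$.

Let $\omega = (\alpha,\beta) \in \Lambda^8$.
Lift its entries to $\Z_p[[G]]$, keeping their names, and put $w = \sum \bar\alpha_i\beta_i$.
By Lemma \ref{lem:kernel} there are $\gamma_j \in \Z_p[[G \times G]]$ with
\[ \sum_{i=1}^4 \alpha_i \otimes \beta_i - 1 \otimes w = \sum_{j=1}^d (x_j-1)\gamma_j. \]
Choose classes $y_i$, $y_i'$, $y_0'$ and $h_j$ in $\pi_*W'$ lifting $\alpha_i\iota_a$, $\beta_i\iota_b$, $w\iota_b$ and $\wh(\gamma_j)$ respectively.
Put
\[ \kappa = \sum_{i=1}^4 [y_i,y_i'] - [\iota_a,y_0'] - \sum_{j=1}^d (x_j-1)h_j \in \pi_{a+b-1}W', \qquad X(\omega) = W' \cup_\kappa e^{a+b}. \]
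\end{construction}

The class $\kappa$ maps to zero in $\pi_{a+b-1}|\widehat W|$.
Since completion preserves pushouts, $X(\omega)$ realizes the completion of $W \vee S^{a+b}$.

\begin{lemma} \label{lem:val}
We have $\tau(\omega) \in \Val(X(\omega)) \subseteq O(\tau(\omega))$.
\end{lemma}

\begin{proof}
Write $X = X(\omega)$.
The homology of $W'$ vanishes above degree $b$, and $b < a+b-1$.
So $H_{a+b}(X)$ is one-dimensional, spanned by the class $z$ corresponding to the last cell.

Let $\varphi \colon W \to Z$ be given by $K \to BG \to Z$ and by $\iota_a, \iota_b \mapsto 1 \in \Lambda$.
It factors through $|\widehat W|$, sending $\lambda\iota_a$ and $\lambda\iota_b$ to $\lambda$.
A pointed map $W \to Z$ extends uniquely up to homotopy over $W'$, because $Z$ is $p$-complete.
It then extends uniquely over $X$, because $\pi_iZ = 0$ for $i > b$.
We also write $\varphi$ for the extension.

We claim that $\langle \varphi^*c, z \rangle = \pm\tau(\omega)$.
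Let $Z'$ be the fiber of $c \colon Z \to K(T,a+b)$.
Then $\pi_aZ' = \pi_bZ' = \Lambda$, and $\pi_{a+b-1}Z' = T$ with trivial action of $\pi_1$.
Suppose that an $(a+b)$-cell maps to $Z$, with a given lift of its boundary to $Z'$.
The class of the lift in $\pi_{a+b-1}Z'$ is, up to sign, the value of $c$ on the cell.
Applied to the top cell of $S^a \times S^b$, this shows that $[\alpha,\beta] = \pm\alpha \otimes \beta$ in $\pi_*Z'$, with a fixed sign.

Since $H^{a+b}(W';T) = 0$, the restriction of $\varphi$ to $W'$ lifts to $Z'$.
The lift kills each $(x_j-1)h_j$, so it sends $\kappa$ to $\pm\tau(\omega)$.
This proves the claim, and with it the first assertion.

Now let $\psi \colon X \to Z$ be any map, which we may take to be pointed.
Its effect on $\pi_1$ extends to a continuous endomorphism $\chi$ of $G$.
Put $u = \psi_*\iota_a$ and $v = \psi_*\iota_b$.
The maps $\chi$, $\lambda \mapsto \chi(\lambda)u$ and $\lambda \mapsto \chi(\lambda)v$ define a self-map $e$ of $Z$.
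The maps $e\varphi$ and $\psi$ agree on the two spheres.
They agree on $K$ because they agree on $\pi_1$ and $\dim K < a$.
So they are homotopic on $X$, and
\[ \langle \psi^*c, z \rangle = \pm\chi(\tau(\omega))(u \otimes v). \]
The set $O(\tau(\omega))$ is closed under scalars, so the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Let $C$ be as in Proposition \ref{prop:generic}.
For distinct $\omega, \omega' \in C$, Lemma \ref{lem:val} shows that $\tau(\omega)$ belongs to $\Val(X(\omega))$ but not to $\Val(X(\omega'))$.
\end{proof}

\section{Coalgebras with no realization} \label{sec:none}

\begin{theorem} \label{thm:none}
There is a connected $p$-profinite space with finite total cohomology and fundamental group $G$ which has no realization.
\end{theorem}

We first construct a $p$-profinite space $Y$ with three loops of automorphisms that do not all lift to any one realization of $Y$.
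We then use these loops as clutching functions.

Choose $f_1, f_2 \in \Z_p[[G]]$ whose reductions satisfy the conclusion of Proposition \ref{prop:commute}, and put $f_0 = 1$.
Fix $n > \dim K$.

\begin{construction}
Let $A_0, B_0$ be $n$-spheres and let $A_1, B_1$ be $(n+1)$-spheres.
Put
\[ U = K \vee A_1 \vee B_1, \qquad V = (A_0 \times B_1) \cup_{B_1} U \cup_{A_1} (A_1 \times B_0). \]
Let $\iota, \iota' \in \pi_{n+1}|\widehat U|$ be the classes of $A_1, B_1$, and let $\wh$ be as in Construction \ref{cons:wh}.
By Lemma \ref{lem:kernel} we can write
\[ \bar f_j \otimes 1 - 1 \otimes f_j = \sum_{i=1}^d (x_i-1)\gamma_{ij} \qquad (j = 0,1,2). \]
In the category of $p$-profinite spaces, attach $(2n+2)$-cells $e_j$ and $e_{ij}$ to $\widehat U$ along $\wh(\bar f_j \otimes 1)$ and $\wh(\gamma_{ij})$.
Call the result $Y_U$, and put
\[ Y = \widehat V \amalg_{\widehat U} Y_U. \]
\end{construction}

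The cohomology of $Y$ is finite, and its fundamental group is $G$.
We write $H_*(Y)$ for the dual of $H^*(Y)$.

The classes $e_j$ and $e_j - \sum_i (x_i-1)e_{ij}$ in $\pi_{2n+2}(|Y_U|,|\widehat U|)$ have boundaries $[\bar f_j\iota,\iota']$ and $[\iota,f_j\iota']$.
They define maps
\[ m_j', m_j'' \colon S^{n+1} \times S^{n+1} \to |Y_U| \]
whose restrictions to the two axes are $(\bar f_j\iota,\iota')$ and $(\iota,f_j\iota')$ respectively.
Every class in $H^{2n+2}(Y_U)$ comes from $H^{2n+2}(Y_U,\widehat U)$, and such a class vanishes on $(x_i-1)e_{ij}$.
Hence $m_j'$ and $m_j''$ send the fundamental class to the same element of $H_{2n+2}(Y)$.

\begin{construction}
We define loops $\theta_0, \theta_1, \theta_2$ in $\Map(Y,Y)$, based at the identity and constant on $Y_U$.
It suffices to give maps $S^1 \times V \to |Y|$ which extend the canonical map on $* \times V$ and the projection on $S^1 \times U$.
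Let
\[ \nu \colon S^1 \times S^n \to (S^1 \times S^n)/(S^1 \times *) \simeq S^n \vee S^{n+1} \]
be the collapse map, arranged to restrict to the inclusion on $* \times S^n$.
On $S^1 \times A_0 \times B_1$ let $\theta_j$ be the composite
\[ S^1 \times A_0 \times B_1 \xrightarrow{\nu \times 1} (A_0 \times B_1) \cup_{B_1} (S^{n+1} \times B_1) \to |Y|, \]
where the second map is the canonical one on the first piece and $m_j'$ on the second.
On $S^1 \times A_1 \times B_0$ we do the same, applying $\nu$ to $S^1 \times B_0$ and using $m_j''$.
\end{construction}

Let $z', z'' \in H_{2n+1}(Y)$ be the fundamental classes of $A_0 \times B_1$ and $A_1 \times B_0$.
The loop $\theta_j$ sends $[S^1] \times z'$ and $[S^1] \times z''$ to the fundamental classes of $m_j'$ and $m_j''$, up to signs independent of $j$.
So for a suitable choice of sign, the class $z = z' \pm z''$ satisfies
\begin{equation} \label{eq:sweep}
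\theta_{j*}([S^1] \times z) = 0 \in H_{2n+2}(Y) \qquad (j = 0,1,2).
\end{equation}

\begin{proposition} \label{prop:loops}
There is no realization $F$ of $Y$ such that $\theta_0$, $\theta_1$ and $\theta_2$ all lie in the image of $\pi_1(\Map(F,F),\mathrm{id})$.
\end{proposition}

\begin{proof}
The space $Y$ is obtained from the completion of $K \vee A_0 \vee B_0 \vee A_1 \vee B_1$ by attaching cells of dimension at least $2n+1 > n+2$.
So for $i = 0,1$, evaluation on $A_i$ and $B_i$ gives an isomorphism $H^{n+i}(Y;\Lambda) \cong \Lambda^2$.
Let $u_i, v_i$ be the basis dual to $A_i, B_i$, and let $s \in H^1(S^1)$ be the generator.
Evaluating on $S^1 \times A_0$ and $S^1 \times B_0$ gives
\[ \theta_j^*u_1 = 1 \times u_1 \pm s \times u_0\bar f_j, \qquad \theta_j^*v_1 = 1 \times v_1 \pm s \times v_0f_j. \]
Pull these classes back to $S^1 \times |Y|$ and multiply them using \eqref{eq:cup}.
We find
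\begin{equation} \label{eq:leibniz}
\theta_j^*(u_1 \cup v_1) = 1 \times (u_1 \cup v_1) + s \times \bigl( \sigma\, (u_0 \cup v_1)(\bar f_j \otimes 1) + \sigma'\, (u_1 \cup v_0)(1 \otimes f_j) \bigr)
\end{equation}
in $H^{2n+2}(S^1 \times |Y|;T)$, with signs $\sigma, \sigma'$ independent of $j$.

Suppose that $F$ is a realization to which the three loops lift.
We obtain a map $F \to |Y|$ and maps $S^1 \times F \to F$ compatible with the $\theta_j$ up to homotopy.
Regard $z$ as an element of $H_{2n+1}(F) = H_{2n+1}(Y)$, pull the cup products back to $F$, and set
\[ \tau = \langle u_0 \cup v_1, z \rangle, \qquad \tau' = \langle u_1 \cup v_0, z \rangle \qquad\text{in } T. \]
Because $F$ is a realization, \eqref{eq:sweep} holds in $H_{2n+2}(F)$.
Evaluating the pullback of \eqref{eq:leibniz} on $[S^1] \times z$ therefore gives
\[ \sigma\,\tau(\bar f_j \otimes 1) + \sigma'\,\tau'(1 \otimes f_j) = 0. \]
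For $j = 0$ this says that $\sigma'\tau' = -\sigma\tau$.
For $j = 1,2$ it then says that $\tau(\bar f_j \otimes 1) = \tau(1 \otimes f_j)$.

Finally, $\epsilon(\tau)$ is the value on $z$ of an ordinary cup product with $\F_p$-coefficients, so it can be computed in $V$.
This product is $\pm1$ on $z'$ and $0$ on $z''$.
Thus $\epsilon(\tau) \neq 0$, contradicting the choice of $f_1$ and $f_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:none}]
Let $S = S^2 \vee S^2 \vee S^2$.
The three loops define a functor $\mathcal Y$ from $S$ to $p$-profinite spaces, with value $Y$ at the base point.
Let $Y^\sharp$ be its colimit.
Then $C^*(Y^\sharp) = C^*(S;C^*(\mathcal Y))$, so $Y^\sharp$ is connected and has finite total cohomology.

The loops are constant on $\widehat K$.
Hence, for a finite $p$-group $Q$, the local system $\Map(\mathcal Y,BQ)$ on $S$ is constant with value the $1$-truncated space $\Map(\widehat K,BQ)$.
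As $S$ is simply connected, we get $\Map(Y^\sharp,BQ) \simeq \Map(\widehat K,BQ)$.
So $Y^\sharp$ has fundamental group $G$.

Suppose that $X$ realizes $Y^\sharp$.
The projection $Y^\sharp \to \widehat S$ gives a map $X \to |\widehat S|$.
Its target is simply connected and has the cohomology of $S$, by (P2) and (P4).
For $s \in S$ let $F_s$ be the fiber of this map over $s$.
There are maps
\[ \mathcal Y_s \longrightarrow Y^\sharp \times_{\widehat S} \{s\} \longleftarrow \widehat{F_s}, \]
natural in $s$.
By (P5), they identify the cochains of all three terms with $C^*(Y^\sharp) \otimes_{C^*(S)} \F_p$.
They are therefore equivalences.
So $\mathcal Y$ is the completion of a local system of spaces on $S$, whose monodromy contradicts Proposition \ref{prop:loops}.
\end{proof}

\section{Surfaces} \label{sec:surface}

In this section $F$ is the discrete free group on $x, y, z, w$, with lower central series $F = \gamma_1 \supseteq \gamma_2 \supseteq \cdots$.
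For $r \in F$ let $X(r)$ be the presentation complex of $\langle x,y,z,w \mid r \rangle$.
Thus $\Sigma = X(r_0)$ with $r_0 = [x,y][z,w]$.

We begin by showing that cochains cannot see a small perturbation of $r_0$.
The successive approximation in the proof is the one used in the classification of Demushkin groups \cite{Lab}.
Perturbed surface relators also appear in Bou-Rabee's construction of parasurface groups \cite{BR}.

\begin{lemma} \label{lem:same}
If $r \equiv r_0$ modulo $\gamma_3$, then $R^{X(r)} \simeq R^\Sigma$ as $\E_\infty$-$R$-algebras for every connective $\E_\infty$-ring $R$.
\end{lemma}

\begin{proof}
We construct endomorphisms $\phi_j$ of $F$ for $j \geq 2$, with $\phi_2 = \mathrm{id}$, such that
\[ \phi_j(r_0) \equiv r \bmod \gamma_{j+1} \quad\text{and}\quad \phi_{j+1} \equiv \phi_j \bmod \gamma_j. \]
Given $\phi_j$, the class of $\phi_j(r_0)^{-1}r$ in $\gamma_{j+1}/\gamma_{j+2}$ has the form $[g_1,y][x,g_2][g_3,w][z,g_4]$ with $g_i \in \gamma_j$.
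Define $\phi_{j+1}$ by multiplying the images of $x,y,z,w$ by $g_1,g_2,g_3,g_4$.
Each $\phi_j$ is the identity on $F/\gamma_2$, so it induces an automorphism of $F/\gamma_j$.
These automorphisms are compatible and carry $r_0$ to $r$.

Let $X_j(r)$ be the nerve of $F/\gamma_j$ with a disc attached along the edge $r$.
We have just shown that the towers $\{X_j(r)\}$ and $\{X_j(r_0)\}$ are isomorphic.
For a free group, the map $BF \to \{B(F/\gamma_j)\}$ is a pro-isomorphism on integral homology in each degree \cite[Chapter IV, \S\S4--5]{BK}.
The same then holds for $X(r) \to \{X_j(r)\}$.
It follows that
\[ R^{X(r)} \simeq \lim_m\, (\tau_{\leq m}R)^{X(r)} \simeq \lim_m\, \operatorname*{colim}_j\, (\tau_{\leq m}R)^{X_j(r)}, \]
and the right side depends only on the tower.
\end{proof}

To tell such complexes apart we take $G = \Z_p$, written multiplicatively with generator $t$.
Then $\Lambda = \F_p[[t-1]]$.
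Let $\LL$ be its fraction field, and let $\KK \subseteq \LL$ be the fraction field of the discrete group ring $\F_p[\Z_p] \subseteq \Lambda$.
The involution extends to both fields.
The rule $\alpha \otimes \beta \mapsto \bar\alpha \otimes \beta$ defines a map $T \to \LL \otimes_\KK \LL$.

\begin{definition}
A connected space $X$ is \emph{isotropic} if, for every nontrivial homomorphism $\chi \colon \pi_1X \to \Z_p$, there is a class $v \in H^1(X;\Lambda)$ which is not $\Lambda$-torsion and satisfies $v \cup v = 0$ in $H^2(X;\LL \otimes_\KK \LL)$.
\end{definition}

A homology equivalence induces isomorphisms on $H^1(-;\Z_p)$, on $H^1(-;\Lambda)$ and on $H^2(-;\LL \otimes_\KK \LL)$.
So its source is isotropic if and only if its target is.

\begin{lemma} \label{lem:isotropic}
The surface $\Sigma$ is isotropic.
\end{lemma}

\begin{proof}
Given $\chi$, there is a simple closed curve on which $\chi$ is trivial, such that $\chi$ is nontrivial on each component of its complement.
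To see this, cut $\Sigma$ into two one-holed tori.
If $\chi$ is nontrivial on both, use the separating curve.
Otherwise use a nonseparating curve in the half on which $\chi$ is trivial.

Let $A$ be an annulus around the curve, and let $v$ be the image of a generator of $H^1(A,\partial A;\Lambda) \cong \Lambda$.
The complement of $A$ has $H^0(-;\Lambda) = 0$, since $\Lambda$ is a domain.
So $H^1(A,\partial A;\Lambda) \to H^1(\Sigma;\Lambda)$ is injective, and $v$ is not torsion.
The generator is pulled back from an interval relative to its endpoints, so its square vanishes.
\end{proof}

Put $\delta = t - t^{-1}$ and $N(e) = e\bar e$.

\begin{lemma} \label{lem:norm}
There is $b \in \Z[t+t^{-1}]$ such that $g = 1 + \delta^2b$ is not of the form $N(e)$ with $e \in \KK$.
\end{lemma}

\begin{proof}
Choose an odd prime $\ell$ dividing $p^2+1$ and a primitive $\ell$th root of unity $\xi \in \overline\F_p$.
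Put $s = t+t^{-1}$, and let $h \in \F_p[s]$ be the minimal polynomial of $\xi+\xi^{-1}$.
It is prime to $\delta^2 = s^2-4$, so we can choose $b$ with $g \equiv h$ modulo $(p,h^2)$.
As $\xi \neq \pm1$, the Laurent polynomial $g$ then has a simple zero at $t = \xi$.

Suppose that $g = N(e)$.
Then $e$ lies in the fraction field of $\F_p[\Gamma]$, for some finitely generated subgroup $\Gamma \subseteq \Z_p$ containing $t$.
Choose a basis $t_1, t_2, \dots$ of $\Gamma$ with $t = t_1^m$ and $m \geq 1$.
Since $t$ generates $\Z_p$, the integer $m$ is prime to $p$.

Let $\ell^c$ be the largest power of $\ell$ dividing $m$.
There is a root of unity $\eta$ of order $\ell^{c+1}$ with $\eta^m = \xi$, and $g$ has a simple zero at $t_1 = \eta$.
We have $p^{2\ell^c} \equiv -1$ modulo $\ell^{c+1}$, so $\eta^{-1}$ is conjugate to $\eta$ over $\F_p$.
The minimal polynomial of $\eta$, in the variable $t_1$, thus generates a prime ideal of $\F_p[\Gamma]$ stable under the involution.
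At this prime $g$ has valuation $1$, while $N(e)$ has even valuation.
\end{proof}

Fix such a $b$, and write $\delta b = \sum_{j \geq 1} b_j(t^j - t^{-j})$ with $b_j \in \Z$.

\begin{theorem} \label{thm:surface}
Let
\[ r = [x,y]\,[z,w]\,[z,xzx^{-1}] \prod_{j \geq 1} [w,x^jwx^{-j}]^{b_j}. \]
Then $R^{X(r)} \simeq R^\Sigma$ for every connective $\E_\infty$-ring $R$, but no zigzag of homology equivalences joins $X(r)$ to $\Sigma$.
\end{theorem}

\begin{proof}
The factors after $[z,w]$ lie in $\gamma_3$, so the first assertion is Lemma \ref{lem:same}.
By Lemma \ref{lem:isotropic}, it remains to show that $X = X(r)$ is not isotropic.

Let $\chi$ send $x$ to $t$ and $y,z,w$ to $1$.
Since $X$ is finite, a class in $H^1(X;\Lambda)$ which is not torsion remains nonzero in $H^1(X;\LL)$.
Represent it by a crossed homomorphism $v \colon F \to \LL$ with $v(r) = 0$.
It vanishes on commutators of elements of $\ker\chi$, so
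\[ 0 = v(r) = v([x,y]) = (t-1)v(y). \]
Hence $v(y) = 0$.
Subtracting a coboundary, we may also assume that $v(x) = 0$.
Then $\alpha = v(z)$ and $\beta = v(w)$ are not both zero.

Since $F$ is free, there is a function $\psi \colon F \to \LL \otimes_\KK \LL$, vanishing on the generators, with
\[ \psi(gh) = \psi(g) + \psi(h) + \overline{v(g)} \otimes \chi(g)v(h). \]
The value of $v \cup v$ on the $2$-cell is $\pm\psi(r)$.
Both $v$ and $\psi$ vanish on the subgroup generated by $x$ and $y$.
For $g, h \in \ker\chi$ we have
\[ \psi([g,h]) = \overline{v(g)} \otimes v(h) - \overline{v(h)} \otimes v(g), \]
and $\psi$ is additive on products of such commutators.
Using $v(xzx^{-1}) = t\alpha$ and $v(x^jwx^{-j}) = t^j\beta$, we obtain
\[ \psi(r) = \delta\,\bar\alpha \otimes \alpha + \bar\alpha \otimes \beta - \bar\beta \otimes \alpha + \delta b\,\bar\beta \otimes \beta. \]

If $\alpha$ and $\beta$ are linearly independent over $\KK$, so are these four tensors, and $\psi(r) \neq 0$.
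Otherwise $(\alpha,\beta) = (ek_1,ek_2)$, with $e \in \LL^\times$ and $k_1, k_2 \in \KK$ not both zero.
Then $\psi(r) = q \cdot \bar e \otimes e$, where $q \in \KK$ satisfies
\[ \delta q = \delta^2N(k_1) + \delta\bar k_1k_2 - \delta k_1\bar k_2 + \delta^2bN(k_2) = (1+\delta^2b)N(k_2) - N(\delta k_1 + k_2). \]
If $q = 0$, then $k_2 \neq 0$ and $1+\delta^2b$ is a norm, contrary to Lemma \ref{lem:norm}.
So $v \cup v \neq 0$ in both cases.
\end{proof}

\begin{remark}
Ionin, Ivanov, Kuzminskiy and Mikhailov \cite[Corollary B.2]{IIKM} have proved the strong parafree conjecture.
It implies that a finitely generated residually nilpotent group with the nilpotent quotients of a free group is homology equivalent to that free group.
The corresponding statement for surface groups is false.
Indeed, let $\Pi$ be the largest residually nilpotent quotient of $\pi_1X(r)$.
It has the nilpotent quotients of $\pi_1\Sigma$, by the proof of Lemma \ref{lem:same}.
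But $B\Pi$ is not isotropic, because inflation to $\pi_1X(r)$ is injective on $H^1(-;\Lambda)$ and respects cup products.
\end{remark}

\section{Main result} \label{sec:main}

\begin{theorem} \label{thm:main}
Let $k$ be a separably closed field of characteristic $p$, and let $G$ be a finitely presented pro-$p$ group.
If $G$ is finite, then
\[ k[-] \colon \Spc_p(G) \to \cCAlg_k(G) \]
is an equivalence.
If $G$ is infinite, then some object of $\cCAlg_k(G)$ is the image of $2^{\aleph_0}$ pairwise inequivalent objects of $\Spc_p(G)$, and some object of $\cCAlg_k(G)$ is not the chain coalgebra of any space.
\end{theorem}

\begin{proof}
By \S\ref{sec:pro} we may replace $k[-]$ with the completion functor.
Its target is then the category of connected $p$-profinite spaces with finite total cohomology and fundamental group $G$.

\textbf{Step (1):} The finite case.
Let $Y$ be an object of the target, and let $\widetilde Y$ be the fiber of $Y \to BG$.
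It is simply connected.
Its cohomology $H^*(Y;\F_p[G])$ is finite, because $\F_p[G]$ is a finite extension of trivial modules.
By (P4), the map $H^*(\widetilde Y) \to H^*(|\widetilde Y|)$ is an isomorphism.
Taking homotopy fixed points for $G$ on cochains, we find that $H^*(Y) \to H^*(|Y|)$ is an isomorphism.
So $|Y|$ lies in $\Spc_p(G)$, and the counit of the adjunction is an equivalence at $Y$.
For $X \in \Spc_p(G)$, the unit $X \to |\widehat X|$ is then a homology equivalence between $p$-complete spaces, and hence an equivalence.

\textbf{Step (2):} The infinite case.
Let $K$ be given by Lemma \ref{lem:base}.
Take the Bousfield localizations of the spaces in Theorem \ref{thm:many}.
They lie in $\Spc_p(G)$, have the same completion, and are pairwise inequivalent.
Finally, a space whose chains are finite dimensional has finite total homology, so its chains correspond to its completion.
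The coalgebra corresponding to the $p$-profinite space of Theorem \ref{thm:none} is therefore not the chain coalgebra of any space.
\end{proof}

\end{document}
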